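\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Nf}{N_{\rm flux}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Exact conditional sampling of Type IIB flux vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learned generative models can propose Type IIB flux vacua with a prescribed superpotential, but their output distribution is uncontrolled and their yield falls as the target narrows. We construct a conditional generator that needs no training data and is exactly uniform on the target set. For a fixed geometry, a compact region of moduli space with massive moduli, and a large tadpole bound $L$, it needs a bounded expected number of trials per vacuum. Each trial takes time polynomial in $\log L$ and one F-term solve. This holds for windows in $e^{\mathcal K/2}|W_0|$ as narrow as $L^{-1/2+\epsilon}$, where the gain over rejection sampling reaches a factor $L^{2-2\epsilon}$ in trials. We also prove that the continuous flux approximation predicts the correct order of magnitude for the number of vacua in these windows, and that the exponent $1/2$ is optimal for this statement. On the symmetric torus we derive an exact equation for the superpotential and the gap $|W_0|>1/\Nf$ for $W_0\neq0$. For $L=500$ we exhibit a vacuum with $|W_0|\approx0.00306$. The best value found by a conditional variational autoencoder is $0.00729$, and no nonzero value lies below $0.002$.
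\end{abstract}

\tableofcontents

\section{Introduction}

A choice of integer three-form fluxes on a Calabi--Yau orientifold fixes the complex structure moduli, the axio-dilaton and the value $W_0$ of the superpotential~\cite{GKP}. Computing these quantities from the fluxes is routine. Model building calls for the inverse: given a tadpole bound $L$ and a window for $|W_0|$, produce fluxes that realise it. For statistical questions one also needs to know the distribution from which those fluxes are drawn.

The existing approaches fall into four groups.
\begin{itemize}
\item Analytic constructions reach very small $|W_0|$, using fluxes of a special form~\cite{DKMM}.
\item Numerical methods round solutions of the self-duality condition~\cite{JAX}, enumerate all vacua in a region~\cite{Deep}, or search with genetic algorithms and reinforcement learning~\cite{CSS,KKS}. Complete enumeration is unbiased, but its cost is a high power of $L$.
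\item The continuous flux approximation predicts the distribution of vacua~\cite{AD,DD}. It has been justified at large $L$ for targets that do not shrink~\cite{DSZ}. It does not produce integer fluxes.
\item Krippendorf and Liu~\cite{KL} trained conditional variational autoencoders (CVAEs) and reported a speedup of order $10^3$ over Metropolis sampling. Bayesian flow networks and transformers followed~\cite{WL}, and most recently transformers and diffusion models trained across twenty geometries~\cite{Found}. These models inherit the bias of their training data, and come with no guarantee on their distribution or success rate.
\end{itemize}

Here we give a generator with both guarantees (Theorem~\ref{thm:main}). Every vacuum in the target has exactly the same probability, and the success rate stays bounded below as the window shrinks. Since typical superpotentials are of order $\sqrt L$, our width $L^{-1/2+\epsilon}$ is a relative tuning of $L^{-1+\epsilon}$. It is far finer than the change of order one caused by rounding a flux. We also solve for $|W_0|$ on the symmetric torus (Theorem~\ref{thm:torus}), and use the result to improve the smallest value found in~\cite{CSS,KL}.

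The method draws on work on rational points near manifolds. Covering a thin curved region by boxes and treating each box as a lattice problem is due to Elkies~\cite{Elkies}. Obtaining lower bounds from the boxes with no short dual vector is in the spirit of Beresnevich~\cite{Ber}. Iterating Poisson summation between a manifold and its dual is Huang's idea~\cite{Huang}, extended to higher codimension in~\cite{SY}. We add two things. The Hodge decomposition of flux space supplies a dual pair on which this iteration closes, and each inequality in the iteration can be turned into an exact sampling step.

Theorem~\ref{thm:main} is asymptotic in $L$ at a fixed number of moduli. We have not computed its constants or implemented the algorithm, so we make no claim about running times at the tadpoles used in~\cite{KL}. Theorem~\ref{thm:torus} holds at every tadpole.

Section~\ref{sec:flux} defines the target set. Section~\ref{sec:sampler} constructs the generator, Section~\ref{sec:ex} treats the two geometries of~\cite{KL}, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:lem} proves two lemmas and Appendix~\ref{app:vac} verifies the explicit vacua.

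\section{Type IIB flux compactifications}\label{sec:flux}

Let $t=(z,\phi)\in\mathbb C^m$ denote the $m-1\geq1$ complex structure moduli and the axio-dilaton. A flux is a vector $x=(f,h)\in\ZZ^{d}$ with $d=4m$. In terms of the periods $\Pi(z)$ and the intersection form $\Sigma$,
\begin{equation}
W=(f-\phi h)\cdot\Pi,\qquad
\mathcal K=-\log(-i\Pi^\dagger\Sigma\Pi)-\log(-i(\phi-\bar\phi)),\qquad
\Nf=f\cdot\Sigma\cdot h .
\end{equation}
Choose a smooth orthonormal frame on moduli space with index $A=(0,I)$, where $0$ is the dilaton direction. Define the \emph{Hodge coordinates}
\begin{equation}
\cW=e^{\mathcal K/2}W,\qquad F_A=e^{\mathcal K/2}D_AW,\qquad Z_I=e^{\mathcal K/2}D_0D_IW .
\end{equation}
We use the following standard identities~\cite{DD}, in which $\mathcal F_{IJK}$ are the Yukawa couplings:
\begin{gather}
\Nf=|\cW|^2-|F|^2+|Z|^2, \label{eq:N}\\
\bar D_{\bar B}F_A=\delta_{AB}\cW,\qquad
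D_BF_A=\cZ_{AB},\qquad
\cZ=\begin{pmatrix}0&Z_J\\ Z_I&\mathcal F_{IJK}\bar Z_K\end{pmatrix}. \label{eq:Z}
\end{gather}
At each $t$, the real and imaginary parts $\xi_1,\dots,\xi_d$ of $(\cW,F,Z)$ are linear coordinates on flux space.

A vacuum is a pair $(x,t)$ with $F=0$, and $W_0,\cW_0$ denote the values there. Let $\mathsf m(x,t)$ be the smallest singular value of the real-linear map $v\mapsto\cZ v+\cW\bar v$. At a vacuum this map is the differential of $F$, so $\mathsf m$ is the lightest modulus mass up to the overall volume factor.

Let $\cQ\subset\mathbb C^m$ be a product of closed real intervals, near which the periods are holomorphic and the metric is positive. Let $\cM\subset\cQ$ have nonempty interior. For example, $\cM$ may be the part of $\cQ$ in a fundamental domain. We assume:
\begin{equation}
\text{at every point of $\cQ$ there is a $Z$ with }\det\cZ\neq0. \tag{H}
\end{equation}
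This says that some \emph{real} flux makes all moduli massive at that point with $W=0$. It is automatic for one complex structure modulus, where $\det\cZ=-Z_1^2$.

For a fixed mass cutoff $\eta>0$, the target set is
\begin{equation}\label{eq:T}
T(L,w,\delta)=\Big\{(x,t)\in\ZZ^d\times\cM:\ F=0,\ \ \Nf\le L,\ \ \mathsf m\geq\eta\sqrt L,\ \ \big||\cW_0|-w\big|\le\delta\Big\}.
\end{equation}
The choice $w=\delta$ is the small-superpotential target $|\cW_0|\le2\delta$. The conditional distribution we want is the uniform one on $T$. As in~\cite{Deep,WL,Found}, we condition on the K\"ahler-invariant superpotential.

\section{Exact conditional sampling}\label{sec:sampler}

We count bit operations, and allow two subroutines. The first evaluates the periods and their derivatives to $O(\log L)$ digits. The second is \emph{validation}: given a flux and a small cell in moduli space, it solves $F=0$ in the cell and tests the conditions in~\eqref{eq:T}. This is the post-selection step that the learned models also require, and we treat it as exact. The inputs $w,\delta$ are rationals with $O(\log L)$ digits.

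\begin{theorem}\label{thm:main}
Assume {\rm(H)}. There is an $\eta_0>0$ with the following property. Fix $0<\eta<\eta_0$ and $\omega_1,\epsilon\in(0,1)$. For all sufficiently large $L$ and all windows with
\begin{equation}
L^{-1/2+\epsilon}\le\delta\le w\le\omega_1\sqrt L ,
\end{equation}
we have
\begin{equation}\label{eq:count}
|T(L,w,\delta)|\asymp w\,\delta\,L^{2m-1}.
\end{equation}
Moreover, there is a randomised trial which either fails or returns an exactly uniform element of $T(L,w,\delta)$, and which succeeds with probability at least a constant $c>0$. A trial uses $(\log L)^{O(1)}$ operations and period evaluations, and at most one validation.
\end{theorem}

Throughout, constants $c,C$ and those implied by $\lesssim,\asymp$ may depend on the geometry, $\cQ,\cM,\eta,\omega_1$ and $\epsilon$, but not on $L,w,\delta$. Uniform rejection sampling draws from $\asymp L^{2m}$ fluxes, so by~\eqref{eq:count} it needs $\gtrsim L/(w\delta)$ trials per vacuum. This is $L^{1-\epsilon}$ for the narrowest windows at typical $w$, and $L^{2-2\epsilon}$ at the smallest $w$.

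We begin with the general tools. For a finite set $S$ and a known number $M$, write
\[
S\preceq M
\]
if a procedure running in time $(\log L)^{O(1)}$ returns each element of $S$ with probability exactly $1/M$, and otherwise fails. This implies $|S|\le M$. We may increase $M$, by discarding outputs at random. We may pass to a subset whose membership can be tested. Finally, if $O(\log L)$ disjoint sets satisfy $S_i\preceq M_i$, their union is $\preceq\sum M_i$: choose $i$ with probability proportional to $M_i$.

A \emph{box} at $t$, with centre $\xi^0$ and half-widths $\ell_j$, and its \emph{dual box} are the sets
\begin{equation}
B=\{x\in\ZZ^d:|\xi_j(x)-\xi^0_j|\le\ell_j\},\qquad
B^*=\{k\in\ZZ^d:|\xi_j(k)|\le C_0/\ell_j\}.
\end{equation}
Here $C_0$ depends only on the intersection form. Put $V=\prod_j\ell_j$. The following standard estimates are proved in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem:box}
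{\rm(a)} $|B|\le CV|B^*|$. \quad{\rm(b)} If $B^*=\{0\}$, then $|B|\geq cV$.
\end{lemma}

A thin box can contain far more than $V$ fluxes. Choosing a box uniformly and then a flux inside it would therefore be biased. The remedy is to choose the box by first drawing one of its dual vectors.

\begin{lemma}\label{lem:dual}
Let $(B_i)$ be a finite family of boxes with the same $V\geq1$, and let $D_i\supset B_i^*$ be boxes. Then
\[
\{(i,k):k\in D_i\}\preceq M\quad\Longrightarrow\quad\{(i,x):x\in B_i\}\preceq CVM .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:box}(a), $|B_i|\le n|D_i|$ with $n=\lceil CV\rceil$. Draw $(i,k)$ and discard $k$, so that $i$ has probability $|D_i|/M$. Draw $j$ uniformly from $\{1,\dots,n|D_i|\}$. Return the $j$th point of $B_i$ in lexicographic order, or fail if $j>|B_i|$. Each pair $(i,x)$ then has probability $1/(nM)$.

In fixed dimension, the integer points of a rational polytope can be counted in polynomial time~\cite{Barvinok}. This gives $|D_i|$ and $|B_i|$, and the $j$th point follows by bisection on each coordinate. Appendix~\ref{app:lem} explains why the boxes may be taken rational.
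\end{proof}

\subsection{Boxes adapted to the Hodge decomposition}

By the rule for unions, we may cut $\cQ$ into finitely many small pieces and treat each separately. By (H) we can choose the frame on each piece so that $\cZ$ is invertible for $Z=(1,0,\dots,0)$. It is then invertible for $Z=(\lambda,0,\dots,0)$ with any complex $\lambda\neq0$, since~\eqref{eq:Z} shows that $|\det\cZ|$ scales by $|\lambda|^m$. Split the Hodge coordinates as
\begin{equation}
x_+=\cW,\qquad x_-=Z_1,\qquad x_0=(F,Z_2,\dots,Z_{m-1}),
\end{equation}
of real dimensions $2$, $2$ and $4m-4$. Using maximum norms in the real coordinates, define for $s\geq1$
\begin{equation}
B_t^\pm(b,s)=\{x\in\ZZ^d:\ |x_\pm|\le bs,\ \ |x_0|\le b,\ \ |x_\mp|\le b/s\}.
\end{equation}
This box has $V=b^{4m}$, and its dual is $B^\mp_t(C_0/b,s)$. The geometric input is the next lemma, also proved in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem:geo}
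If $\cQ$ is small enough, the following hold for $t,t'\in\cQ$.
\begin{enumerate}
\item[\rm(a)] $\big||\cW(x,t')|-|\cW(x,t)|\big|\lesssim|F(x,t)|\,|t-t'|+|x|\,|t-t'|^2$.
\item[\rm(b)] If $|t-t'|\lesssim1/s$, then $B^\pm_t(b,s)\subset B^\pm_{t'}(Cb,s)$.
\item[\rm(c)] If $|x_0|+|x_\mp|\le c|x|$ at some point of $\cQ$, for either sign, then $|F(x,t)-F(x,t')|\asymp|x|\,|t-t'|$.
\end{enumerate}
\end{lemma}

\subsection{Sampling the dual vectors}

From now on $s$ and $s'$ are powers of two. Divide $\cQ$ into $s^{2m}$ congruent cells, with a fixed convention for their boundaries, and let $\Gamma_s$ be the set of centres. Put
\begin{equation}
S^\pm(b,s)=\{(t,x):t\in\Gamma_s,\ x\in B_t^\pm(b,s)\},
\end{equation}
and let $S_*^\pm(b,s)$ be the subset with $x\neq0$. Set $\kappa=L^{-\epsilon/3}$ and $\kappa'=L^{-\epsilon/4}$.

\begin{proposition}\label{prop:rec}
For large $L$ and all $s\le L$,
\[
S_*^\pm(\kappa,s)\preceq L^{-m\epsilon/6}(\log L)^{O(1)}s^{2m}.
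\]
\end{proposition}

\begin{proof}
Let $\kappa_1$ be $\kappa$ or $\kappa'$. Suppose that $S_*^\mp(\kappa',s')\preceq\mu\,s'^{2m}$ for all $s'\le\kappa's$. We claim that
\begin{equation}\label{eq:rec}
S_*^\pm(\kappa_1,s)\preceq C\log L\,(\kappa_1/\kappa')^{2m}(1+\mu)\,s^{2m}.
\end{equation}
Split the set into $O(\log L)$ shells $K\le|x|<2K$, where $K$ is a power of two with $1\le K\lesssim\kappa_1s$. Fix one shell.

\emph{Step 1: finding $t$ from $x$.} Let $x$ occur in the shell. Lemma~\ref{lem:geo}(c) applies to it, because $|x|\geq1$ and $\kappa_1\to0$. Descend through the grids $\Gamma_{2^j}$ with $2^j\le\min(s,K/\kappa_1)$, keeping only the cells whose centres satisfy $|F(x,\cdot)|\le CK2^{-j}$. Any $t$ paired with $x$ has $|F(x,t)|\lesssim\kappa_1$, so all cells containing it are kept. By Lemma~\ref{lem:geo}(c), at most $C$ cells are kept at each level. At the last level $2^j\asymp K/\kappa_1$, so the remaining cells contain at most
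\begin{equation}
n_K=\lceil C(\kappa_1s/K)^{2m}\rceil\asymp(\kappa_1s/K)^{2m}
\end{equation}
points of $\Gamma_s$. We can thus draw each $t$ paired with $x$ with probability exactly $1/n_K$. If more than $C$ cells survive at some level, then $x$ does not occur in the shell and we fail.

\emph{Step 2: drawing $x$ when $\kappa'K<1$.} Draw $x$ uniformly from a cube containing the shell. This cube has $O(K^{4m})=O((K/\kappa')^{2m})$ integer points.

\emph{Step 3: drawing $x$ when $\kappa'K\geq1$.} Choose $s'$ with $\kappa'K/2<s'\le\kappa'K$. For large $L$ we have $s'\le\kappa's$. A pair $(t,x)$ in the shell satisfies
\[
|x_\pm|\lesssim K,\qquad|x_0|\le\kappa_1\le K/s',\qquad|x_\mp|\le\kappa_1/s\le K/s'^2 .
\]
Let $t'\in\Gamma_{s'}$ be the centre of the coarse cell containing $t$. Lemma~\ref{lem:geo}(b) gives $(t',x)\in S^\pm(C/\kappa',s')$. Taking $C\geq C_0$, the dual boxes lie in $B^\mp_{t'}(\kappa',s')$. Adding the pairs with zero vector to our hypothesis gives $S^\mp(\kappa',s')\preceq(1+\mu)s'^{2m}$. Lemma~\ref{lem:dual} now yields
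\[
S^\pm(C/\kappa',s')\preceq C\kappa'^{-4m}(1+\mu)s'^{2m}\le C(1+\mu)(K/\kappa')^{2m}.
\]
Draw $(t',x)$ from this set.

After Step 2 or Step 3, draw $t$ by Step 1. Keep $(t,x)$ if it lies in the shell and, in the case of Step 3, if $t$ lies in the cell of $t'$. Each pair in the shell arises in exactly one way. Hence the shell is
\[
\preceq Cn_K(1+\mu)(K/\kappa')^{2m}\le C(\kappa_1/\kappa')^{2m}(1+\mu)s^{2m},
\]
and summing over shells proves~\eqref{eq:rec}.

First take $\kappa_1=\kappa'$. Induction on $j$, for both signs together, gives
\[
S_*^\pm(\kappa',s)\preceq(2C\log L)^js^{2m}\qquad\text{for }s<\kappa'^{-j},\ s\le L.
\]
The case $j=0$ is vacuous, and $j=\lfloor4/\epsilon\rfloor+1$ covers all $s\le L$. One more use of~\eqref{eq:rec}, with $\kappa_1=\kappa$, gives the stated bound. The recursion has bounded depth and makes at most one recursive call per level, so it runs in time $(\log L)^{O(1)}$.
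\end{proof}

\subsection{Sampling the vacua}

We now prove Theorem~\ref{thm:main}. Put $R=\sqrt L$ and $\gamma=\sqrt{R\delta}\geq L^{\epsilon/2}$. By~\eqref{eq:N}, every $(x,t)\in T$ has $|x|\lesssim R$.

Choose $s$ with $s_0\sqrt{R/\delta}\le s<2s_0\sqrt{R/\delta}$, for a large constant $s_0$. Then a fixed positive fraction of the cells lie inside $\cM$. The second derivatives of $F(x,\cdot)$ are $O(R)$. So a flux has at most one vacuum with $\mathsf m\geq\eta R$ in each cell, and Newton's method from the centre finds it.

Divide the circle into $a=\lceil\sqrt{w/\delta}\,\rceil$ equal arcs. A \emph{label} $i=(t_i,\theta_i)$ consists of the centre of a cell and the centre of an arc. A vacuum $(x,t)$ has label $i$ if $t$ lies in that cell and $\arg\cW(x,t_i)$ lies in that arc, with $\arg0=0$. Each vacuum has exactly one label.

\subsubsection*{Exactness}

Let $(x,t)\in T$ have label $i$. Since $F(x,t)=0$, we have $|F(x,t_i)|\lesssim R/s\lesssim\gamma$. Lemma~\ref{lem:geo}(a) gives $|\cW(x,t_i)|=w+O(\delta)$. The arc has length $O(\sqrt{\delta/w})$. Therefore $x$ lies in the box $B_i$ at $t_i$ defined by
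\begin{equation}\label{eq:Bi}
|\re(e^{-i\theta_i}\cW)-w|\le C\delta,\quad
|\im(e^{-i\theta_i}\cW)|\le C\sqrt{w\delta},\quad
|F|\le C\gamma,\quad|Z|\le CR .
\end{equation}
Rotating the phase of $\cW$ preserves~\eqref{eq:N}, so Lemmas~\ref{lem:box} and~\ref{lem:dual} apply to $B_i$. Its volume satisfies
\begin{equation}\label{eq:V}
V\asymp\delta\sqrt{w\delta}\,\gamma^{2m}R^{2m-2}\geq1,\qquad a\,s^{2m}V\asymp w\delta L^{2m-1}.
\end{equation}
A vector of the dual box has
\[
|\cW|\lesssim1/\delta\asymp s/\gamma,\qquad|F|\lesssim1/\gamma,\qquad|Z|\lesssim1/R\asymp1/(\gamma s).
\]
Since $1/\gamma=o(\kappa)$, for large $L$ this gives
\begin{equation}\label{eq:incl}
B_i^*\subset D_i:=B^+_{t_i}(\kappa,s).
\end{equation}
By Proposition~\ref{prop:rec}, $\{(i,k):k\in D_i\}\preceq2as^{2m}$. By Lemma~\ref{lem:dual} and~\eqref{eq:V},
\[
\{(i,x):x\in B_i\}\preceq M,\qquad M\asymp w\delta L^{2m-1}.
\]
Draw $(i,x)$, validate it, and return the vacuum if it lies in $T$ and has label $i$. Every element of $T$ is returned with probability exactly $1/M$. In particular $|T|\le M$.

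\subsubsection*{Success probability}

The trial succeeds with probability $|T|/M$, so it remains to prove $|T|\gtrsim M$.

Choose $\eta_0\le1/2$ so that, for $Z=(\frac12,0,\dots,0)$, the singular values of $\cZ$ are at least $2\eta_0$ on every piece of $\cQ$. Put $\omega=w/R$. Let $Z^\omega=(\frac12,0,\dots,0)$ if $\omega\le\eta_0$, and $Z^\omega=0$ otherwise. Let $y_i$ be the real flux with Hodge coordinates $(\omega e^{i\theta_i},0,Z^\omega)$ at $t_i$. It has a vacuum at $t_i$ with
\[
\mathsf m\geq\eta_0>\eta,\qquad\Nf\le\max(\tfrac12,\omega_1^2)<1 .
\]

Consider a label whose cell lies inside $\cM$. Let $B_i'$ be the box centred at $Ry_i$ with the half-widths of~\eqref{eq:Bi}, but with $C$ replaced by a small constant $\sigma$. For $x\in B_i'$ we have $|x/R-y_i|\lesssim\sigma$ and $|F(x/R,t_i)|\lesssim\sigma/s$. The inverse function theorem gives a vacuum $(x,t)$ with $|t-t_i|\lesssim\sigma/s$. For small $\sigma$ it lies in the cell and satisfies $\Nf\le L$ and $\mathsf m\geq\eta R$. Also
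\[
|\cW(x,t_i)|=w+O(\sigma\delta),\qquad\arg\cW(x,t_i)=\theta_i+O(\sigma\sqrt{\delta/w}),
\]
and Lemma~\ref{lem:geo}(a) gives $|\cW(x,t)|=w+O(\sigma\delta)$. So, once $\sigma$ is fixed small enough, every $x\in B_i'$ yields an element of $T$ with label $i$.

For large $L$, the inclusion~\eqref{eq:incl} also holds for $B_i'$. By Proposition~\ref{prop:rec}, only $o(s^{2m})$ cells have $D_i\neq\{0\}$. For all other cells, Lemma~\ref{lem:box}(b) gives $|B_i'|\gtrsim V$. Hence $|T|\gtrsim as^{2m}V\asymp M$, which proves Theorem~\ref{thm:main}.\qed

\subsubsection*{Summary of the algorithm}
\begin{enumerate}
\item Draw a cell with probability proportional to $|D_i|$, using Proposition~\ref{prop:rec}, and draw an arc uniformly.
\item Draw $j$ uniformly from $\{1,\dots,\lceil CV\rceil|D_i|\}$ and take the $j$th flux in $B_i$.
\item Validate the flux and check its label. If any step fails, start again.
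\end{enumerate}

\section{Examples}\label{sec:ex}

\subsection{Conifold in $\mathbf{WP}^4_{1,1,1,1,4}$}

This model has one complex structure modulus $\psi$~\cite{GKTT}, so (H) holds. Theorem~\ref{thm:main} applies with the exact periods on any $\cQ$ that avoids the singular points, and gives $|T|\asymp w\delta L^3$. In~\cite[Table~1]{KL}, the valid fraction of CVAE samples falls from $67\%$ to $13\%$ as the relative half-width falls from $1/4$ to $1/80$. Our success probability has a lower bound that does not depend on the width, down to $\delta/w\asymp L^{-1+\epsilon}$ at typical $w$.

Note that~\cite{KL} conditions on $|W_0|$ without the factor $e^{\mathcal K/2}$. This factor is bounded above and below on $\cQ$. A target $|W_0|\le\delta$ is therefore contained in a set~\eqref{eq:T} of comparable size, and is covered by post-selection. For narrow windows around a nonzero value, our theorem concerns the invariant $|\cW_0|$ only.

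\subsection{Symmetric torus}

Following~\cite{DGKT}, the flux is $x=(a^0,a,b,b_0;c^0,c,d,d_0)$ and $W=P_1(\tau)-\phi P_2(\tau)$, where
\begin{equation}
\begin{split}
P_1(X)&=a^0X^3-3aX^2-3bX-b_0=\textstyle\sum_jp_jX^j,\\
P_2(X)&=c^0X^3-3cX^2-3dX-d_0=\textstyle\sum_jq_jX^j .
\end{split}
\end{equation}
Write $\tau=\tau_1+i\tau_2$ and $\phi=\phi_1+i\phi_2$, so that $e^{-\mathcal K}=16\tau_2^3\phi_2$. The F-term equations are\footnote{The factor $3$ comes from $\partial_\tau\mathcal K=-3/(\tau-\bar\tau)$. It is missing from the equation as printed in~\cite{KL}.}
\begin{equation}\label{eq:Fterm}
P_1(\tau)-\bar\phi P_2(\tau)=0,\qquad(\tau-\bar\tau)\,\partial_\tau W=3W .
\end{equation}
In terms of the minors $[jk]=p_jq_k-p_kq_j$, the tadpole and the resultant of the two binary cubics are
\begin{equation}\label{eq:inv}
\Nf=[30]-\tfrac13[21],\qquad
\Res=-\det\begin{pmatrix}[32]&[31]&[30]\\ {}[31]&[30]+[21]&[20]\\ {}[30]&[20]&[10]\end{pmatrix}\in\ZZ .
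\end{equation}

\subsubsection{An exact equation for $|W_0|$}

The invariants~\eqref{eq:inv} are classical, and the invariant theory of pairs of cubics also appears for two-centre black holes~\cite{FMOSY}. It is known that $W_0=0$ requires a common root of $P_1$ and $P_2$, and that the moduli satisfy algebraic equations~\cite{DGKT,Kob}. To our knowledge the following relation has not been noted.

\begin{theorem}\label{thm:torus}
Every vacuum of the symmetric torus satisfies
\begin{equation}\label{eq:cubic}
|\cW_0|^2\big(3\Nf-4|\cW_0|^2\big)^2=\Res .
\end{equation}
If $W_0\neq0$ and $\tau,\phi$ lie in the fundamental domain, then
\begin{equation}\label{eq:gap}
|\cW_0|>\frac1{3\Nf},\qquad|W_0|>\frac1{\Nf}.
\end{equation}
\end{theorem}

\begin{proof}
Put $u=X-\tau$ and $v=X-\bar\tau$, and expand $G=P_1-\phi P_2$ as a cubic form in $u,v$. The first equation in~\eqref{eq:Fterm} says $G(\bar\tau)=0$, which removes the $u^3$ term. The second removes the $uv^2$ term. The vacuum conditions are thus equivalent to
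\begin{equation}\label{eq:G}
G=Av^3+Bu^2v,\qquad\bar G=\bar Au^3+\bar Buv^2 .
\end{equation}
In the variables $(u,v)$, the nonzero minors of $(G,\bar G)$ are
\begin{equation}\label{eq:minors}
[32]=-\bar AB,\qquad[30]=-|A|^2,\qquad[21]=|B|^2,\qquad[10]=-A\bar B .
\end{equation}
Passing from $(P_1,P_2)$ to $(G,\bar G)$ multiplies each minor by $2i\phi_2$. The change of variables from $(X,1)$ to $(u,v)$ has determinant $2i\tau_2$, and $\Nf$ and $\Res$ are invariants of weights $3$ and $9$. Hence
\begin{equation}\label{eq:weights}
\begin{split}
2i\phi_2\Nf&=-(2i\tau_2)^3\big(|A|^2+\tfrac13|B|^2\big),\\
(2i\phi_2)^3\Res&=-(2i\tau_2)^9|A|^2\big(|B|^2-|A|^2\big)^2 .
\end{split}
\end{equation}
Set $(\alpha,\beta)=2\sqrt{\tau_2^3/\phi_2}\,(A,B)$. Since $W_0=(2i\tau_2)^3A$, we obtain
\[
|\cW_0|=|\alpha|,\qquad\Nf=|\alpha|^2+\tfrac13|\beta|^2,\qquad\Res=|\alpha|^2(|\beta|^2-|\alpha|^2)^2 .
\]
Eliminating $\beta$ gives~\eqref{eq:cubic}.

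Now let $W_0\neq0$. Then $0<|\cW_0|^2\le\Nf$, so $\big|3\Nf-4|\cW_0|^2\big|<3\Nf$. If $\Res\geq1$, the first bound in~\eqref{eq:gap} follows. If $\Res=0$, then $|\cW_0|^2=3\Nf/4$ and it holds again. In the fundamental domain $\tau_2,\phi_2\geq\sqrt3/2$, so $|W_0|=4\sqrt{\tau_2^3\phi_2}\,|\cW_0|\geq3|\cW_0|$.
\end{proof}

This is an explicit instance of the arithmetic cost of small couplings discussed in~\cite{Grimm}. It also explains the five best CVAE vacua in~\cite[Table~3]{KL}, whose resultants are $1,8,8,8$ and $19$.

\subsubsection{Vacua with $|W_0|\approx0$}

To build vacua from small resultants we need a criterion for existence. It uses the Wronskian
\begin{equation}\label{eq:U}
U=P_1'P_2-P_1P_2'=[32]X^4+2[31]X^3+(3[30]+[21])X^2+2[20]X+[10].
\end{equation}

\begin{lemma}\label{lem:exist}
If $\Nf>0$ and $U$ is a positive definite quartic, then the flux has a vacuum with $|\cW_0|^2<\Nf/4$.
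\end{lemma}

\begin{proof}
Let $\tau$ be the hyperbolic midpoint of the two roots of $U$ in the upper half-plane. The substitution $J:(u,v)\mapsto(iu,-iv)$ lies in $SL(2,\mathbb R)$ and is the half-turn about $\tau$. It permutes the roots of $U$, so it multiplies $U$ by a positive constant. Since $J^2=-1$, the constant is $1$. It also preserves $\Nf$. By~\eqref{eq:inv} and~\eqref{eq:U} it preserves all six minors, and hence the real plane spanned by $P_1$ and $P_2$.

On this plane $J^2=-1$, so $P_1-\phi P_2$ has eigenvalue $i$ for some nonreal $\phi$. The cubics with eigenvalue $i$ are spanned by $v^3$ and $u^2v$. Thus~\eqref{eq:G} holds, and~\eqref{eq:weights} gives $\phi_2>0$. From~\eqref{eq:minors},
\begin{equation}\label{eq:Uuv}
4\tau_2^2\,U=(|\beta|^2-3|\alpha|^2)u^2v^2-\bar\alpha\beta u^4-\alpha\bar\beta v^4 .
\end{equation}
On the real projective line, $u^4$ takes every phase. Positivity therefore gives $|\beta|^2-3|\alpha|^2>2|\alpha\beta|$. This means $|\beta|>3|\alpha|$, or $|\alpha|^2<\Nf/4$.
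\end{proof}

\paragraph{The constant $1/3$ is optimal.} Consider the fluxes
\begin{equation}
x=(n,0,0,n+1;\ 1,-3n-1,-3n-2,-9n-8).
\end{equation}
With $k=3n$, they have $[21]=0$ and
\[
\Nf=k^2+3k+1,\qquad
\Res=-\det\begin{pmatrix}k(k+1)&k(k+2)&\Nf\\k(k+2)&\Nf&(k+1)(k+3)\\\Nf&(k+1)(k+3)&(k+2)(k+3)\end{pmatrix}=1 .
\]
As $n\to\infty$ we have $U/k^2\to(X^2+X+1)^2$, so Lemma~\ref{lem:exist} applies for large $n$. Equation~\eqref{eq:cubic} first gives $|\cW_0|<1/(2\Nf)$, and then $3\Nf|\cW_0|\to1$.

\paragraph{The benchmark $L=500$.} Table~\ref{tab:vac} lists two vacua with $\Res=1$, verified in Appendix~\ref{app:vac}. Vacuum I improves the best value of~\cite{KL} by a factor $2.4$. By~\eqref{eq:gap} every nonzero value exceeds $0.002$, so no method can improve on it by more than a factor $1.54$. Vacuum II also respects the flux range $[-20,20]^8$ used in~\cite{KL}. As there, $L=500$ is a benchmark and exceeds the physical tadpole of the torus orientifold.

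\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c c c c c|}
\hline
&$|W_0|$&$(a^0,a,b,b_0;c^0,c,d,d_0)$&$\tau$&$\phi$&$\Nf$\\
\hline\hline
I&$0.003059$&$(12,9,-9,23;17,4,-7,1)$&$0.329+1.047i$&$0.446+0.972i$&$460$\\
II&$0.004446$&$(15,-3,-6,1;4,-6,-5,-19)$&$-0.327+1.062i$&$-0.059+1.150i$&$352$\\
\hline
\end{tabular}
\caption{Torus vacua with $\Nf<500$. The values of $|W_0|$ are accurate to $0.1\%$. The smallest value in~\cite{KL} is $0.007294$.}
\label{tab:vac}
\end{table}

\paragraph{The exponent $1/2$ is optimal for the count.} We use the $W_0=0$ vacua of~\cite{DGKT}. Choose an interior point $(\tau,\phi)$ of $\cM$ such that $\tau$ is a root of an integer quadratic $Q$. Consider fluxes $P_j=3Q\,l_j$ with linear polynomials $l_1,l_2$. By~\eqref{eq:G}, these have $W_0=0$ at $(\tau,l_1(\tau)/l_2(\tau))$, and every real flux with a $W_0=0$ vacuum at this $\tau$ has this form.

The real flux with $\cW=F=0$ and $Z=\frac12$ at $(\tau,\phi)$ is one of them. So the conditions $t\in\cM$, $\Nf<1$ and $\mathsf m>\eta$ hold on a nonempty open set of $(l_1,l_2)\in\mathbb R^4$. Dilating it by $\sqrt L$ gives $\gtrsim L^2$ integer vacua, which lie in $T(L,\delta,\delta)$ for every $\delta$. The estimate $|T|\asymp\delta^2L^3$ of~\eqref{eq:count} therefore fails when $\delta=o(L^{-1/2})$.

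\section{Conclusions}\label{sec:concl}

At large tadpole and a fixed number of moduli, the conditional distribution of massive flux vacua can be sampled exactly, without training, at a cost polynomial in $\log L$. This holds for windows down to $L^{-1/2+\epsilon}$. Up to the $\epsilon$, that is the whole range in which the continuous flux estimate can hold in general. On the symmetric torus, the smaller superpotentials are governed by one integer, the resultant, which gives a sharp gap and better explicit vacua.

Several questions remain open. Our optimality statement concerns the count, and does not exclude efficient sampling in still narrower windows. The constants deteriorate with the number of moduli and towards the boundary of moduli space, where learned models may well remain faster in practice. An implementation at small $m$ would locate the crossover. It would also supply unbiased data for training and testing those models.

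\appendix

\section{Proofs of the lemmas}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Polarising~\eqref{eq:N} gives $2\sum_j\pm\xi_j(x)\xi_j(k)=x^TEk$ for a fixed invertible integer matrix $E$. We do not need $E$ to be unimodular, so the symmetric torus is included.

The lattice $\Lambda=\{(\xi_j(x)/\ell_j)_j:x\in\ZZ^d\}$ has covolume $\asymp1/V$, and $B$ consists of its points in a cube of half-side $1$. Its dual $\Lambda^*$ consists of the vectors $(\pm2\ell_j\xi_j(k))_j$ with $k\in E^{-1}\ZZ^d$. Take $C_0=d\,|\det E|$. Then $k\mapsto|\det E|\,k$ injects the vectors of $\Lambda^*$ of length at most $2d$ into $B^*$.

(a) Fix a Schwartz function $g\geq0$ with $g\geq1$ on $[-1,1]^d$ and $\hat g$ supported in the unit ball. Let $y_0$ be the centre of the cube. Poisson summation gives
\[
|B|\le\sum_{y\in\Lambda}g(y-y_0)\lesssim V\sum_{y^*\in\Lambda^*}|\hat g(y^*)|\lesssim V|B^*| .
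\]

(b) If $B^*=\{0\}$, every nonzero vector of $\Lambda^*$ is longer than $2d$. The covering radius of a lattice, times the length of the shortest nonzero dual vector, is at most $d/2$~\cite{Ban}. So $\Lambda$ has covering radius at most $1/4$. The Voronoi cells of its points in the cube then cover the concentric cube of half-side $3/4$. Comparing volumes gives $|B|\gtrsim V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
Write $\xi(x,t')=(1+\mathcal A+O(|t-t'|^2))\,\xi(x,t)$, where the matrix $\mathcal A$ is linear in $t'-t$. With $e^A$ the coframe, the definitions give
\[
d\cW=F_Ae^A-i\im(\partial\mathcal K)\,\cW .
\]
To first order, $\cW$ thus changes only by a phase and a term linear in $F$. This proves (a).

It also shows that the block $\mathcal A_{+-}$ vanishes. By~\eqref{eq:N}, $\mathcal A$ is skew with respect to a diagonal form with entries $\pm1$, so $\mathcal A_{-+}$ vanishes too. For $|t-t'|\lesssim1/s$, the two corner blocks of the transition matrix are therefore $O(s^{-2})$, and its other off-diagonal blocks are $O(s^{-1})$. This proves (b).

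For (c), first take a real unit vector $y$ with $y_0=y_\mp=0$ at a point $t_*$. Then $F(y,t_*)=0$. By~\eqref{eq:Z}, the differential of $F$ there is $v\mapsto\cW\bar v$ or $v\mapsto\cZ v$. Both are invertible by our choice of frame, uniformly in $y$ and $t_*$ by compactness. If $x/|x|$ is close to $y$ and $\cQ$ is small, the differential of $F(x/|x|,\cdot)$ differs from this map by less than half its smallest singular value, throughout $\cQ$. Integrating along the segment from $t$ to $t'$ proves (c).
\end{proof}

\paragraph{Finite precision.} All vectors in Section~\ref{sec:sampler} have length $O(L)$, and all half-widths are $\gtrsim L^{-2}$. Round the matrices defining $\xi$, the centres and the half-widths to precision $L^{-4}$ by a fixed rule, and round each bound $M$ up to a rational number. Each rounded box lies between the exact boxes with half and twice its half-widths. All inclusions therefore persist after adjusting the constants. Exactness is unaffected, because each step counts and samples the same rounded sets.

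\section{Verification of the explicit vacua}\label{app:vac}

The minors of the two fluxes in Table~\ref{tab:vac} are
\[
\begin{array}{c|rrrrrr}
&[32]&[31]&[30]&[21]&[20]&[10]\\\hline
\text{I}&315&-207&379&-243&-249&456\\
\text{II}&234&153&289&-189&189&357
\end{array}
\]
So $\Nf=460$ and $352$. Expanding~\eqref{eq:inv} along the first row gives
\[
\Res_{\rm I}=-(315\cdot15-207\cdot21-379)=1,\qquad\Res_{\rm II}=-(-234\cdot21+289\cdot17)=1 .
\]
The Wronskians are
\begin{align*}
U_{\rm I}&=X^2(315X^2-414X+447)+(447X^2-498X+456),\\
U_{\rm II}&=X^2(234X^2+306X+339)+(339X^2+378X+357).
\end{align*}
Every bracket has negative discriminant, so Lemma~\ref{lem:exist} applies. By~\eqref{eq:cubic}, $|\alpha|=1/(3\Nf)$ with relative error below $10^{-8}$. Since $|\beta|^2\le3\Nf$, we have $|\alpha\beta|<0.031$.

The two leading coefficients of~\eqref{eq:Uuv} give
\[
4\tau_2^2[32]=3\Nf-6|\alpha|^2-2\re(\bar\alpha\beta),\qquad
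[31]+2\tau_1[32]=-\im(\bar\alpha\beta)/\tau_2 .
\]
Hence $\tau_1=-[31]/(2[32])$ and $\tau_2=\sqrt{3\Nf/(4[32])}$, each to within $10^{-4}$. With $\zeta=3\tau_1+i\tau_2$, the two leading coefficients of~\eqref{eq:G} give
\[
\phi=\frac{p_2+\zeta p_3-4i\tau_2A}{q_2+\zeta q_3},\qquad|4\tau_2A|=2|\alpha|\sqrt{\phi_2/\tau_2}.
\]
In both cases $|q_2+\zeta q_3|>14$, so dropping $A$ determines $\phi$ to within $10^{-3}$. This gives the moduli in Table~\ref{tab:vac}, which lie inside the fundamental domain. Finally $\tau_2^3\phi_2\approx1.114$ and $1.378$, and $|W_0|=4\sqrt{\tau_2^3\phi_2}\,|\alpha|$ gives the stated values.

\end{document}
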